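\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal W_p}
\newcommand{\WW}{\mathbb W_p}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\KR}[1]{\|#1\|_{\mathrm{KR}}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dive}{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}
\title{A Wasserstein distance for signed measures\\ and contraction of the Dirichlet heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
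\noindent
We construct a $p$-Wasserstein distance, $1<p<\infty$, between signed measures of total variation at most one, with or without an absorbing boundary, and give static, dual and dynamical formulas for it.
It is the largest distance below the signed transport cost of Ambrosio, Mainini and Serfaty.
On subprobabilities it equals both distances $W_p^\flat$ and $W_p^\sharp$ of Profeta and Sturm, which had been identified only for $p=1$.
We deduce that the Dirichlet heat flow on a compact manifold contracts this distance at rate $K$ if and only if $\Ric\geq K$ and the boundary is mean convex.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
The Wasserstein distance between two probability measures on a metric space $(X,d)$ is given by
$$
W_p^p(\mu,\nu)=\min_\pi\iint_{X\times X}d^p(x,y)\,\rd\pi(x,y),
$$
where $\pi$ ranges over the couplings of $\mu$ and $\nu$.
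In Euclidean space it also has the dynamical expression of Benamou and Brenier \cite{BB},
\begin{equation}\label{eq:BB}
W_p^p(\mu,\nu)=\min_{\theta,v}\left\{\int_0^1\!\!\int|v_t|^p\,\rd\theta_t\,\rd t\quad\mbox{s.t.}\quad\partial_t\theta+\dive(v\theta)=0,\quad\theta_0=\mu,\ \theta_1=\nu\right\}.
\end{equation}
The general theory can be found in \cite{AGS,Villani}.
Both formulas require nonnegative measures of equal mass.
This excludes densities of charges or vortices, which change sign, and diffusions with an absorbing boundary, which lose mass.
In each case a natural transport cost is known, and in each case it violates the triangle inequality.

For signed measures with the same integral, Ambrosio, Mainini and Serfaty \cite{AMS} considered
\begin{equation}\label{eq:AMS}
\WW(\mu,\nu):=W_p(\mu^++\nu^-,\,\nu^++\mu^-).
\end{equation}
This is the Kantorovich--Rubinstein distance if $p=1$, but it is not a distance if $p>1$.
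Mainini \cite{Mainini} studied several variants and observed that no canonical transport distance seemed to be available.
For the same reason the signed distance of \cite{PRT} is confined to $p=1$.
Obstructions to extending $W_p$ to variable masses are described in \cite{LR}.

For subprobabilities on an open set $Y\subset X$, Profeta and Sturm \cite{PS} fill up the missing mass with particle/antiparticle pairs, which change sign when they cross $Z=X\setminus Y$.
This yields a cost $W^0_p$.
They then pass to the largest distance $W_p^\flat$ below $W_p^0$, and to the induced length distance $W^\sharp_p$, called the transportation-annihilation distance.
Their Theorem 1.13 states that
$$
W_1'\leq W_p^\flat\leq W_p^\sharp\leq W_p',
$$
where $W_p'$ is the Wasserstein distance on the space obtained by collapsing $Z$ to a point that holds the missing mass.
This identifies the two distances for $p=1$.
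For $p>1$ it determines neither their value nor whether they agree, and we are not aware of later progress.
\medskip

In this paper we show that these constructions lead to one and the same distance $\W$, and we compute it.
In Euclidean space it reads informally
\begin{equation}\label{eq:formal}
\W^p(\mu,\nu)=\min_{\theta,u,v}\left\{\int_0^1\!\!\int|v_t|^p\,\rd\theta_t\,\rd t\quad\mbox{s.t.}\quad
\begin{array}{l}\partial_t(u\theta)+\dive(v\theta)=0\ \mbox{ in }Y\\ |u|\leq1,\quad\theta_t\in\mathcal P(X)\end{array}\right\},
\end{equation}
where the signed measure $u_t\theta_t$ runs from $\mu$ to $\nu$.
It may help to picture $\theta_t$ as a crew of porters of total mass one.
Each unit of charge ties up one porter.
The others can be posted anywhere for free, and they speed up the transport by forming bucket brigades.
For probability measures in the absence of a boundary there is no spare porter, so $u\equiv1$ and \eqref{eq:formal} is \eqref{eq:BB}.

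The optimal crew has a speed limit $L$.
Short trips are made without help, while long trips, annihilations and exits through the boundary are all served at speed $L$.
This gives a static formula, valid in any complete separable length space (Theorem~\ref{theo:static}):
$$
\W^p(\mu,\nu)=\min_\pi\left\{\iint\min(d,L)^p\,\rd\bar\pi+mL^p\right\},
\qquad\mbox{where}\quad\iint(d-L)_+\,\rd\bar\pi+A=mL .
$$
Here $\bar\pi$ is the plan of the particles that survive, $m$ is the spare mass, and $A$ is the total length of the annihilations and creations.
The dual formula involves subsolutions of a two-sided Hamilton--Jacobi inequality, which for $p=2$ is $|\partial_t\phi|+\frac14|\nabla\phi|^2\leq L^2$.
We prove that $W_p^\flat=W_p^\sharp=\W$ (Theorem~\ref{theo:envelope}) and that $\W$ is the largest distance below \eqref{eq:AMS} (Theorem~\ref{theo:AMS}).
Some bound on the total variation is unavoidable, and $\W$ is locally equivalent to the Kantorovich--Rubinstein distance where that bound is not saturated; see Section~\ref{sec:comparison}.
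\medskip

The distance $W_p^\sharp$ was designed for the heat flow $P_t$ with homogeneous Dirichlet conditions.
For the boundary distances of Figalli and Gigli \cite{FG} with $p>1$, this flow is not even Lipschitz \cite{Gwozdz}.
In contrast, \cite[Corollary 1.24]{PS} gives
\begin{equation}\label{eq:contraction_intro}
W_p^\sharp(P_t\mu,P_t\nu)\leq e^{-Kt}W_p^\sharp(\mu,\nu)
\end{equation}
under a lower Ricci bound on the \emph{double} of the space.
In the smooth setting this covers convex domains.
Our formula shows that convexity is not the relevant condition.
On a compact manifold with boundary, \eqref{eq:contraction_intro} holds if and only if $\Ric\geq K$ and the boundary has nonnegative \emph{mean} curvature (Theorem~\ref{theo:manifold}).
This is a Dirichlet counterpart of the theorem of von Renesse and Sturm \cite{vRS}.
For an arbitrary open subset of an $\mathrm{RCD}(K,\infty)$ space we obtain a necessary and sufficient condition in terms of the distance to the complement (Theorem~\ref{theo:nonsmooth}).

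Several ingredients have precedents.
Chains of dipoles appear in the counterexamples of \cite{AMS} and in \cite[Example 1.14]{PS}.
The fact that a freely placed background mass turns $W_p$ into $W_1$ underlies \cite{BoBu,Wolansky}, and classical transport was written as a space-time problem with a one-homogeneous cost in \cite{Jimenez}.
For the heat flow we use Laplacian comparison \cite{Kasue}, a two-point maximum principle as in \cite{AC}, and duality in the spirit of \cite{Kuwada}.
Gradient estimates for Dirichlet semigroups in terms of Ricci and mean curvature bounds were obtained in \cite{Wang}.

\paragraph{Possible extensions}
The arguments of Section~\ref{sec:heat} may adapt to time-dependent metrics and moving boundaries, where mean convexity should become a one-sided mean curvature flow condition.
It would also be interesting to treat Robin conditions, and to study the minimizing movements generated by $\W$.
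We do not address these questions here.
\medskip

Section~\ref{sec:notations} collects notations and two classical theorems.
In Section~\ref{sec:duality} we define $\W$ by duality and prove the static formula.
Section~\ref{sec:points} builds almost optimal curves between finitely supported measures, and Section~\ref{sec:properties} uses them to identify the metric envelopes and to compare $\W$ with other distances.
Section~\ref{sec:heat} deals with the heat flow, and Section~\ref{sec:dynamic} proves \eqref{eq:formal}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notations and preliminaries}\label{sec:notations}
We fix $p\in(1,\infty)$, a complete separable length space $(X,d)$, and a closed set $Z\subsetneq X$, which may be empty.
We put $Y:=X\setminus Z$ and $\rho(x):=d(x,Z)$.
If $Z=\emptyset$ then $\rho\equiv+\infty$, and we agree that $0\cdot\infty=0$.
\begin{itemize}
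\item
We write $\mu=\mu^+-\mu^-$ for the Jordan decomposition and $\|\mu\|:=|\mu|(X)$.
The marginals of a measure $\Pi$ on a product are $\Pi_0$ and $\Pi_1$.
\item
$\B$ is the set of signed Borel measures $\mu$ on $Y$ with $\|\mu\|\leq1$ and finite $p$-th moment.
If $Z=\emptyset$ we also require $\mu(X)=c$, for a fixed $c\in[-1,1]$.
The nonnegative elements of $\B$ form $\B^+$.
\item
The Kantorovich--Rubinstein norm is
$$
\KR\xi:=\sup\left\{\int f\,\rd\xi:\quad f\mbox{ bounded and $1$-Lipschitz},\ f|_Z=0\right\}.
$$
\item
A \emph{path of length $\ell$} is a $1$-Lipschitz map $[0,\ell]\to X$.
Two points are joined by a path of any length $\ell>d(x,y)$.
\item
The double $\hat X$ is $X\times\{+1,-1\}$ with the two copies of $Z$ identified.
Its distance $\hat d$ equals $d(x,y)$ for equal signs and $\inf_{z\in Z}\{d(x,z)+d(z,y)\}$ for opposite signs.
The charge $Q\lambda$ of a measure $\lambda\geq0$ on $\hat X$ is its restriction to $Y\times\{+1\}$ minus its restriction to $Y\times\{-1\}$, seen as a measure on $Y$.
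For $\mu,\nu\in\B$ we set
\begin{equation}\label{eq:W0}
W_p^0(\mu,\nu)^p:=\inf\left\{\iint\hat d^{\,p}\,\rd\Gamma:\quad\Gamma\geq0,\ \|\Gamma\|\leq1,\ Q\Gamma_0=\mu,\ Q\Gamma_1=\nu\right\}<\infty.
\end{equation}
One can always reach $\|\Gamma\|=1$ by adding a neutral pair at rest.
On $\B^+$ this is the cost of \cite{PS}, written on the doubled space.
\item
Let $\Sc$ be $\B$ or $\B^+$.
We denote by $W^\flat_{\Sc}(\mu,\nu)$ the infimum of $\sum_iW_p^0(\eta_{i-1},\eta_i)$ over finite chains in $\Sc$ from $\mu$ to $\nu$.
It is the largest pseudo-distance on $\Sc$ below $W_p^0$.
We denote by $W^\sharp_{\Sc}\geq W^\flat_\Sc$ the infimum of the $W^\flat_\Sc$-lengths of $W^\flat_\Sc$-continuous curves in $\Sc$.
For $Z\neq\emptyset$ and $\Sc=\B^+$ these are the distances $W_p^\flat,W_p^\sharp$ of \cite[Definition 1.4]{PS}.
\end{itemize}

We need the Kantorovich--Rubinstein theorem relative to a closed set; see also \cite{BE}.
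\begin{theo}\label{theo:KR}
Let $(E,D)$ be a complete separable metric space and $F\subset E$ a closed set.
Let $\xi$ be a finite signed measure on $E\setminus F$ with finite first moment, with $\xi(E)=0$ if $F=\emptyset$.
Then
$$
\sup_\phi\int\phi\,\rd\xi=\min_\Pi\left\{\iint D\,\rd\Pi+\int D(\cdot,F)\,\rd\big(|\xi|-\Pi_0-\Pi_1\big)\right\},
$$
where $\phi$ is bounded, $1$-Lipschitz and zero on $F$, and $\Pi\geq0$ satisfies $\Pi_0\leq\xi^-$ and $\Pi_1\leq\xi^+$.
\end{theo}
For $F=\emptyset$ this is the classical statement \cite[Chapter 5]{Villani}.
Otherwise, collapse $F$ to a point $\partial$ and use the distance $D'(x,y)=\min\{D(x,y),D(x,F)+D(y,F)\}$.
Apply the classical statement to $\xi^-+\|\xi^+\|\delta_\partial$ and $\xi^++\|\xi^-\|\delta_\partial$, and let $\Pi$ be the restriction of an optimal coupling to the pairs in $(E\setminus F)^2$ where $D'=D$.

\begin{theo}[\cite{Sion}]\label{theo:Sion}
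Let $C$ be a compact convex subset of a topological vector space, $I$ an interval, and $G:C\times I\to\R$.
If $G$ is convex and lower semicontinuous in the first variable, and quasi-concave and continuous in the second, then $\min_C\sup_IG=\sup_I\min_CG$.
\end{theo}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Duality and existence of optimal plans}\label{sec:duality}
\subsection{Space-time costs and the dual formula}
For $L>0$, $t\in\R$ and $r\geq0$ let
$$
N_L(t,r):=\max_{0\leq v\leq L}\Big\{pv^{p-1}r+(p-1)(L^p-v^p)|t|\Big\}
=\begin{cases}r^p|t|^{1-p}+(p-1)L^p|t|&\mbox{if }r<L|t|,\\ pL^{p-1}r&\mbox{if }r\geq L|t|.\end{cases}
$$
The first expression shows that $N_L$ is one-homogeneous, subadditive, and nondecreasing in $|t|$ and $r$.
The second shows that it is $C^1$ in $r$.
We record that
\begin{gather}
\max\{pL^{p-1}r,\,(p-1)L^p|t|\}\leq N_L(t,r)\leq pL^{p-1}r+(p-1)L^p|t|,\label{eq:N1}\\
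N_L(1,r)=\min(r,L)^p+pL^{p-1}(r-L)_++(p-1)L^p\leq r^p+(p-1)L^p,\label{eq:N2}\\
N_L(\kappa t,r)=\kappa^{1-p}N_{\kappa L}(t,r),\qquad N_L(t,\kappa r)=\kappa^pN_{L/\kappa}(t,r)\qquad(\kappa>0).\label{eq:N3}
\end{gather}
In particular $D_L((s,x),(t,y)):=N_L(t-s,d(x,y))$ is a complete separable distance on $\R\times X$.
The distance from $(t,x)$ to $\R\times Z$ is $pL^{p-1}\rho(x)$.

\begin{defi}\label{def:W}
Let $\F_L$ be the set of bounded functions on $\R\times X$ that are $1$-Lipschitz for $D_L$ and vanish on $\R\times Z$.
For $\mu,\nu\in\B$ we set
\begin{align*}
K_L(\mu,\nu)&:=\sup_{\phi\in\F_L}\left\{\int\phi(1,\cdot)\,\rd\nu-\int\phi(0,\cdot)\,\rd\mu\right\},\\
\W^p(\mu,\nu)&:=\sup_{L>0}\Big\{K_L(\mu,\nu)-(p-1)L^p\Big\}.
\end{align*}
\end{defi}

\begin{prop}\label{prop:distance}
$\W$ is a distance on $\B$, and $\KR{\nu-\mu}\leq\W(\mu,\nu)\leq W_p^0(\mu,\nu)$.
\end{prop}
\begin{proof}
Time-independent test functions give $K_L\geq pL^{p-1}\KR{\nu-\mu}$.
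The lower bound follows from the identity
\begin{equation}\label{eq:legendre}
\sup_{L>0}\big\{pL^{p-1}a-(p-1)L^pb\big\}=a^pb^{1-p}\qquad(a\geq0,\ b>0).
\end{equation}

For the upper bound, extend $\phi\in\F_L$ to the double by $\hat\phi(t,(x,\sigma)):=\sigma\phi(t,x)$.
We claim that $\hat\phi(1,\hat y)-\hat\phi(0,\hat x)\leq N_L(1,\hat d(\hat x,\hat y))$.
This is clear for equal signs.
For opposite signs the left side is at most $pL^{p-1}(\rho(x)+\rho(y))\leq pL^{p-1}\hat d(\hat x,\hat y)$, and \eqref{eq:N1} applies.
Integrating against a competitor $\Gamma$ in \eqref{eq:W0} and using \eqref{eq:N2}, we get $K_L\leq\iint\hat d^{\,p}\,\rd\Gamma+(p-1)L^p$.
Hence $\W\leq W_p^0$.

These bounds show that $\W$ is finite and vanishes exactly on the diagonal.
It is symmetric because $\F_L$ is invariant under $\phi\mapsto-\phi(1-t,x)$.
Finally, let $\phi\in\F_L$, $s\in\R$ and $T>0$.
By \eqref{eq:N3} the function $T^{p-1}\phi(s+Tt,x)$ belongs to $\F_{TL}$, so
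$$
\int\phi(s+T,\cdot)\,\rd\nu-\int\phi(s,\cdot)\,\rd\mu\leq T^{1-p}\W^p(\mu,\nu)+(p-1)L^pT .
$$
We apply this to $(\mu,\eta)$ on $[0,T]$ and to $(\eta,\nu)$ on $[T,1]$, and add.
The result is
$$
\W^p(\mu,\nu)\leq T^{1-p}\W^p(\mu,\eta)+(1-T)^{1-p}\W^p(\eta,\nu),
$$
and the infimum over $T\in(0,1)$ is the triangle inequality.
\end{proof}

\subsection{Existence}
\begin{defi}[partial plans]
A \emph{partial plan} from $\mu$ to $\nu$ is a pair $\pi=(\pi^+,\pi^-)$ of nonnegative measures on $X\times X$ with $\pi_0^\pm\leq\mu^\pm$ and $\pi_1^\pm\leq\nu^\pm$.
If $Z=\emptyset$ we also require $\|\pi^+\|-\|\pi^-\|=c$.
We write $\bar\pi:=\pi^++\pi^-$ and $\pi_i:=\pi_i^+-\pi_i^-$, and set
$$
m(\pi):=1-\|\bar\pi\|,\qquad A(\pi):=\KR{\mu-\pi_0}+\KR{\nu-\pi_1}.
$$
\end{defi}
The quantity $A(\pi)$ is finite, and
\begin{equation}\label{eq:remainder}
\|\mu-\pi_0\|=\|\mu\|-\|\bar\pi\|\leq m(\pi),\qquad\|\nu-\pi_1\|\leq m(\pi).
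\end{equation}
The function
$$
g_\pi(L):=\iint(d-L)_+\,\rd\bar\pi+A(\pi)-m(\pi)L
$$
is continuous and nonincreasing.
If $m(\pi)>0$ it has a unique zero $L_\pi\geq0$, and we define
$$
V(\pi):=\iint\min(d,L_\pi)^p\,\rd\bar\pi+m(\pi)L_\pi^p .
$$
If $m(\pi)=0$ then $A(\pi)=0$ by \eqref{eq:remainder}, and we define $V(\pi):=\iint d^p\,\rd\bar\pi$.

\begin{theo}\label{theo:static}
For all $\mu,\nu\in\B$ we have $\W^p(\mu,\nu)=\min_\pi V(\pi)$, and the minimum over partial plans is attained.
\end{theo}
When $Z\neq\emptyset$ and $\mu,\nu\geq0$ we have $\pi^-=0$, and $A(\pi)$ is simply the integral of $\rho$ against the mass left out by the plan.
\begin{proof}
Set
$$
G(\pi,L):=\iint N_L(1,d)\,\rd\bar\pi+pL^{p-1}A(\pi)-(p-1)L^p .
$$
\emph{Step 1: $K_L-(p-1)L^p=\min_\pi G(\pi,L)$.}
For $\phi\in\F_L$ and any $\pi$,
\begin{multline*}
\int\phi(1,\cdot)\,\rd\nu-\int\phi(0,\cdot)\,\rd\mu
=\iint[\phi(1,y)-\phi(0,x)]\,\rd(\pi^+-\pi^-)\\
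+\int\phi(1,\cdot)\,\rd(\nu-\pi_1)-\int\phi(0,\cdot)\,\rd(\mu-\pi_0)\leq G(\pi,L)+(p-1)L^p .
\end{multline*}
Conversely, apply Theorem~\ref{theo:KR} in $(\R\times X,D_L)$ to $F=\R\times Z$ and $\xi=\delta_1\otimes\nu-\delta_0\otimes\mu$.
Here
$$
\xi^-=\delta_0\otimes\mu^++\delta_1\otimes\nu^-,\qquad\xi^+=\delta_1\otimes\nu^++\delta_0\otimes\mu^-.
$$
Split an optimal $\Pi$ into four parts according to the time coordinates.
Let $\pi^+$ be the part going from time $0$ to time $1$, and $\pi^-$ the transpose of the part going from time $1$ to time $0$.
These two parts cost $\iint N_L(1,d)\,\rd\bar\pi$.
The part that stays at time $0$ is a competitor in Theorem~\ref{theo:KR} on $(X,d)$ for $\pi_0-\mu$.
Together with the unmatched mass at time $0$, it therefore costs at least $pL^{p-1}\KR{\mu-\pi_0}$.
The same holds at time $1$.
If $Z=\emptyset$ there is no unmatched mass, so $\|\pi^+\|-\|\pi^-\|=c$.
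Thus $\pi$ is a partial plan and $K_L\geq G(\pi,L)+(p-1)L^p$.

\emph{Step 2: $\sup_LG(\pi,L)=V(\pi)$.}
From \eqref{eq:N2} and $\partial_LN_L(1,r)=p(p-1)L^{p-2}\max(r,L)$ we obtain
\begin{equation}\label{eq:G}
\begin{aligned}
G(\pi,L)&=\iint\min(d,L)^p\,\rd\bar\pi+m(\pi)L^p+pL^{p-1}g_\pi(L),\\
\partial_LG(\pi,L)&=p(p-1)L^{p-2}g_\pi(L).
\end{aligned}
\end{equation}
Hence $G(\pi,\cdot)$ is quasi-concave.
If $m(\pi)>0$, its supremum is its value at $L_\pi$ (its limit at $0$ if $L_\pi=0$), which is $V(\pi)$.
If $m(\pi)=0$, then $G(\pi,L)$ lies between $\iint\min(d,L)^p\,\rd\bar\pi$ and $\iint d^p\,\rd\bar\pi$ by \eqref{eq:N2}, and we let $L\to\infty$.

\emph{Step 3.}
Partial plans form a convex set.
It is narrowly closed, and tight because the marginals are dominated, so it is compact.
The function $G(\cdot,L)$ is convex and lower semicontinuous, since $N_L(1,d)$ is nonnegative and continuous and $A$ is a supremum of continuous affine functions.
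Theorem~\ref{theo:Sion} gives $\W^p=\sup_L\min_\pi G=\min_\pi\sup_LG=\min_\pi V$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Explicit curves for point-masses}\label{sec:points}
We now realize the value $V(\pi)$ by a curve, when the endpoints have finite support.
The difficulty is that the cost $W_p^0$ charges every particle present, so no porter can be allowed to stand idle at any time.
We first treat particles that all survive, and then schedule the annihilations and creations.

\begin{defi}[moves]\label{def:move}
A \emph{move} of duration $T>0$ consists of a number $L>0$ and finitely many particles with masses $a_i>0$, signs $\sigma_i=\pm1$, speeds $v_i\geq0$ and $v_i$-Lipschitz trajectories $\gamma_i:[0,T]\to X$, such that
\begin{equation}\label{eq:budget}
\sum_ia_i\max(v_i,L)=L .
\end{equation}
If $Z=\emptyset$ we also require $\sum_ia_i\sigma_i=c$.
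The move joins the restrictions to $Y$ of $\sum_ia_i\sigma_i\delta_{\gamma_i(0)}$ and $\sum_ia_i\sigma_i\delta_{\gamma_i(T)}$.
Its \emph{power} is
$$
P:=\sum_ia_i\min(v_i,L)^p+L^p\Big(1-\sum_ia_i\Big).
$$
\end{defi}

\begin{lem}\label{lem:move}
The endpoints of a move are joined by a curve $(\mu_t)_{t\in[0,T]}$ of finitely supported elements of $\B$, nonnegative if all signs are $+1$, with the following property.
For each $P'>P$ there is $\tau_0>0$ such that, whenever $0<t'-t\leq\tau_0$, the problem \eqref{eq:W0} for $(\mu_t,\mu_{t'})$ has a finitely supported competitor of cost at most $(t'-t)^pP'$.
\end{lem}
\begin{proof}
After multiplying $L$ and the speeds by $T$ we may assume $T=1$.
Put $w_i:=\min(v_i,L)$ and $m:=1-\sum a_i$, so that \eqref{eq:budget} reads
\begin{equation}\label{eq:budget2}
\sum_ia_i(v_i-w_i)=mL .
\end{equation}
Let $\lambda_i:=w_i/v_i$, with $\lambda_i:=1$ if $v_i=0$.
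We split each particle into a rear and a front part, located at
$$
x_i(t):=\gamma_i(\lambda_it),\qquad y_i(t):=\gamma_i(1-\lambda_i+\lambda_it).
$$
Both curves are $w_i$-Lipschitz, and $x_i(t)$ is joined to $y_i(t)$ by a path of length $v_i-w_i$.
Let $\mu_t$ be the restriction to $Y$ of
$$
\sum_ia_i\sigma_i\big[(1-t)\delta_{x_i(t)}+t\,\delta_{y_i(t)}\big].
$$
This curve has the required endpoints.

Let $t'=t+\tau$.
We move each of the above atoms, within the sheet of $\hat X$ given by its sign, to its position at time $t'$.
This uses mass $1-m$ and costs at most $\tau^p\sum a_iw_i^p$.
To arrive at $\mu_{t'}$ it remains to produce the charge
$$
\xi=\tau\sum_{i:\,v_i>L}a_i\sigma_i\big(\delta_{y_i(t')}-\delta_{x_i(t')}\big).
$$
If the sum is empty we are done.
Otherwise $m>0$, and we fix $L'>L$ with $\sum a_iw_i^p+mL'^p\leq P'$.

For each $i$ in the sum let $k_i:=\lceil(v_i-w_i)/(2L'\tau)\rceil$.
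Choose points $z_0=x_i(t'),z_1,\dots,z_{2k_i}=y_i(t')$ with consecutive distances at most $L'\tau$.
At each $z_{2j-1}$ place two particles of mass $a_i\tau$ and opposite signs.
Send the one with sign $\sigma_i$ to $z_{2j}$ and the other to $z_{2j-2}$.
The initial charge of these pairs is zero, and their final charge telescopes to the $i$-th term of $\xi$.
By \eqref{eq:budget2} their total mass is
$$
\sum_i2k_ia_i\tau\leq\frac1{L'}\sum_ia_i(v_i-w_i)+2\tau=\frac{mL}{L'}+2\tau .
$$
This is at most $m$ for $\tau\leq\tau_0:=m(1-L/L')/2$, and the pairs then cost at most $m(L'\tau)^p$.
The two contributions together form the desired competitor.
\end{proof}

\begin{prop}\label{prop:schedule}
Let $\mu,\nu\in\B$ be finitely supported and not both zero, and let $\eps>0$.
Then $\mu$ is joined to $\nu$ by finitely many consecutive moves, of total duration $1$, all with the same power $P\leq\W^p(\mu,\nu)+\eps$.
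If $\mu,\nu\geq0$, all signs can be taken equal to $+1$.
\end{prop}
\begin{proof}
Let $\pi$ be optimal in Theorem~\ref{theo:static}, let $m:=m(\pi)$, and fix $\delta>0$.
Each atom of $\pi^\pm$, with mass $a_i$ and location $(x_i,y_i)$, gives a \emph{surviving} particle of sign $\pm1$.
We assign to it a path of length $\ell_i:=d(x_i,y_i)+\delta$ from $x_i$ to $y_i$.
If $m=0$, a single move with $v_i=\ell_i$ and $L=\max\ell_i$ has power $\sum a_i\ell_i^p$, which tends to $V(\pi)$ as $\delta\to0$.
So we assume $m>0$.

By Theorem~\ref{theo:KR}, the measure $\mu-\pi_0$ splits into finitely many \emph{dying} particles in the following way.
Each is either paired with a particle of equal mass and opposite sign, or unpaired.
The distances within pairs and the distances from unpaired particles to $Z$, weighted by the masses, add up to $\KR{\mu-\pi_0}$.
We join two partners by a path whose length exceeds their distance by $\delta$, and assign one half of it to each.
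To an unpaired particle at $x$ we assign a path of length $\rho(x)+\delta$ ending in $Z$.
Let $A_0$ be the sum of mass times path length over the dying particles, so that $A_0\to\KR{\mu-\pi_0}$ as $\delta\to0$.
By \eqref{eq:remainder} their total mass is at most $m$.
We treat $\nu-\pi_1$ in the same way and get $A_1$.

Let $L>0$ solve $\sum a_i(\ell_i-L)_++A_0+A_1=mL$.
The three durations
$$
T_0:=\frac{A_0}{mL},\qquad T_*:=\frac{\sum a_i(\ell_i-L)_+}{mL},\qquad T_1:=\frac{A_1}{mL}
$$
then add up to $1$.
We proceed in three stages, omitting any of duration zero.
\begin{enumerate}
\item
The surviving particles follow their paths at speeds $\min(\ell_i,L)$.
The dying particles that are still present, of total mass $b\leq m$, follow theirs at the common speed $mL/b\geq L$.
Each is removed at the end of its path.
This does not change the charge in $Y$, because partners arrive together and unpaired particles arrive in $Z$.
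The sum of mass times remaining length decreases at rate $mL$, so the stage lasts $T_0$.
It consists of finitely many moves, since \eqref{eq:budget} reads $(1-m)L+mL=L$.
\item
For a time $T_*$ only the surviving particles are present, with speeds $\min(\ell_i,L)+(\ell_i-L)_+/T_*$.
Condition \eqref{eq:budget} holds by the definition of $T_*$.
\item
For a time $T_1$ the surviving particles again have speeds $\min(\ell_i,L)$.
Meanwhile $\nu-\pi_1$ is created by the time reversal of the procedure in the first stage.
\end{enumerate}
The $i$-th surviving particle travels $\min(\ell_i,L)+(\ell_i-L)_+=\ell_i$ in total, so we do arrive at $\nu$.
Every move has power
$$
P=\sum_ia_i\min(\ell_i,L)^p+mL^p .
$$
As $\delta\to0$ we have $L\to L_\pi$, hence $P\to V(\pi)=\W^p(\mu,\nu)$.
If $\mu,\nu\geq0$ then $\pi^-=0$ and both remainders are nonnegative, so no negative particle occurs.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
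\section{Geometrical and topological properties}\label{sec:properties}
\subsection{Metric envelopes}
We shall use the following approximation.
Given $\mu\in\B$, choose disjoint Borel subsets of $Y$ carrying $\mu^+$ and $\mu^-$.
Approximate $\mu^\pm$ in $W_p$ by finitely supported measures of the same mass on the corresponding set.
This gives finitely supported $\mu_k\in\B$, nonnegative if $\mu$ is, with
\begin{equation}\label{eq:approx}
W_p^0(\mu_k,\mu)^p\leq W_p^p(\mu_k^+,\mu^+)+W_p^p(\mu_k^-,\mu^-)\leq2^{-kp}.
\end{equation}

\begin{theo}\label{theo:envelope}
For $\Sc=\B$ and for $\Sc=\B^+$ we have
$$
W^\flat_\Sc=W^\sharp_\Sc=\W\qquad\mbox{on }\Sc\times\Sc .
$$
In particular, the distances $W_p^\flat$ and $W_p^\sharp$ of Profeta and Sturm coincide, and they are given by Definition~\ref{def:W} and Theorem~\ref{theo:static}.
\end{theo}
Thus $(\B,\W)$ and $(\B^+,\W)$ are length spaces, and passing through signed measures never shortens the way between two nonnegative ones.
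\begin{proof}
Proposition~\ref{prop:distance} gives $\W\leq W^\flat_\Sc\leq W^\sharp_\Sc$.
For the converse, let first $\mu,\nu\in\Sc$ be finitely supported and distinct.
Apply Lemma~\ref{lem:move} to the moves of Proposition~\ref{prop:schedule}, and concatenate the curves.
Subdividing time intervals finely, we see that the resulting curve in $\Sc$ satisfies $W^\flat_\Sc(\mu_s,\mu_t)\leq|t-s|P^{1/p}$.
Letting $\eps\to0$ gives $W^\sharp_\Sc(\mu,\nu)\leq\W(\mu,\nu)$.

Now let $\mu\in\Sc$ be arbitrary, and take $\mu_k$ as in \eqref{eq:approx}.
By the first case $W^\sharp_\Sc(\mu_j,\mu_{j+1})=\W(\mu_j,\mu_{j+1})\leq2^{1-j}$.
So $\mu_j$ is joined to $\mu_{j+1}$ by a curve of length at most $2^{2-j}$.
Since $W^\flat_\Sc(\mu_j,\mu)\to0$, the concatenation of these curves for $j\geq k$ extends to a continuous curve ending at $\mu$.
Hence $W^\sharp_\Sc(\mu_k,\mu)\leq2^{3-k}$.
Doing the same for $\nu$, we conclude that
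$$
W^\sharp_\Sc(\mu,\nu)\leq\lim_{k\to\infty}\W(\mu_k,\nu_k)=\W(\mu,\nu).\qedhere
$$
\end{proof}

The cost \eqref{eq:AMS} involves only Jordan decompositions and no auxiliary pairs.
It has the same envelope nonetheless.
\begin{theo}\label{theo:AMS}
Let $X$ be a closed convex subset of $\R^n$ and $Z=\emptyset$.
Then $\W$ is the largest pseudo-distance on $\B$ below $\WW$.
\end{theo}
\begin{proof}
A coupling $\Pi$ of $\mu^++\nu^-$ and $\nu^++\mu^-$ has mass $(\|\mu\|+\|\nu\|)/2\leq1$.
It lifts to a coupling of the space-time measures $\xi^-,\xi^+$ in the proof of Theorem~\ref{theo:static}, along which the time differences are $0$ or $\pm1$.
By \eqref{eq:N2} we get $K_L\leq\iint d^p\,\rd\Pi+(p-1)L^p$.
Thus $\W\leq\WW$.

Let $\mathsf d\leq\WW$ be a pseudo-distance on $\B$, and let $\Gamma$ be a finitely supported competitor in \eqref{eq:W0} with finite cost $C^p$.
We claim that $\mathsf d(Q\Gamma_0,Q\Gamma_1)\leq C$.
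Since $Z=\emptyset$, $\Gamma$ consists of particles with mass $a_i$ and constant sign $\sigma_i$ going from $x_i$ to $y_i$.
After cancelling mass, which does not increase the cost, we may assume that particles of opposite signs have different pairs of endpoints.
Let
$$
\eta_t:=\sum_ia_i\sigma_i\delta_{(1-t)x_i+ty_i}\in\B.
$$
Particles of opposite signs meet only at a finite set $E$ of times.
For $t,t'\notin E$, sending the positive particles forward and the negative ones backward gives $\WW(\eta_t,\eta_{t'})\leq|t-t'|C$.
Next let $t_0\in[0,1]$, and let $t\to t_0$ outside $E$.
Then $\eta_t^\pm\to\eta_{t_0}^\pm+\zeta$ narrowly, with the same $\zeta\geq0$ for both signs.
So $\eta_t^++\eta_{t_0}^-$ and $\eta_{t_0}^++\eta_t^-$ have the same limit, and their supports stay bounded.
Hence $\WW(\eta_t,\eta_{t_0})\to0$.
The claim follows by taking $t_0=0$ and $t_0=1$ and using the triangle inequality for $\mathsf d$.

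Lemma~\ref{lem:move} and Proposition~\ref{prop:schedule} now give $\mathsf d\leq\W$ for finitely supported measures.
Since \eqref{eq:approx} also yields $\WW(\mu_k,\mu)\to0$, the inequality extends to all of $\B$.
\end{proof}

\subsection{Comparison with other distances}\label{sec:comparison}
\begin{prop}\label{prop:comparison}
Let $\mu,\nu\in\B$.
\begin{enumerate}[(i)]
\item If $Z=\emptyset$ and $c=1$, then $\W(\mu,\nu)=W_p(\mu,\nu)$.
\item If $\|\mu\|<1$, then
$$
\KR{\nu-\mu}\leq\W(\mu,\nu)\leq(1-\|\mu\|)^{\frac1p-1}\KR{\nu-\mu}.
$$
\item If $Z\neq\emptyset$ and $\nu\geq0$, then $\W(0,\nu)=\int\rho\,\rd\nu$.
\end{enumerate}
\end{prop}
\begin{proof}
In (i) the partial plans are the couplings and $m(\pi)=0$, so Theorem~\ref{theo:static} applies.
For (ii), write the expression defining $K_L$ as $\int\phi(1,\cdot)\,\rd(\nu-\mu)+\int[\phi(1,\cdot)-\phi(0,\cdot)]\,\rd\mu$.
This gives
\begin{equation}\label{eq:Kupper}
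K_L(\mu,\nu)\leq pL^{p-1}\KR{\nu-\mu}+(p-1)L^p\|\mu\|,
\end{equation}
and we conclude by \eqref{eq:legendre}.
Statement (iii) is the case $\mu=0$ of (ii).
\end{proof}

\begin{rmk}\upshape
Let $Z=\emptyset$, $\mu=w\delta_o+a\delta_x$ and $\nu=w\delta_o+a\delta_y$, with $a>0$, $w\geq0$ and $c=a+w\leq1$.
Suppose that $d(o,x),d(o,y)\geq r:=d(x,y)>0$.
The plan that leaves $w\delta_o$ in place minimizes $G(\cdot,L)$ for every $L$, and evaluating $V$ on it gives
$$
\W(\mu,\nu)=ar\,(1-w)^{\frac1p-1}.
$$
As $w$ grows from $0$ to $1-a$, this increases from $W_1(\mu,\nu)$ to $W_p(\mu,\nu)$.
Letting $a\to0$ shows that the upper constant in (ii) is sharp.
\end{rmk}

\begin{rmk}\upshape
Under the constraint $\|\mu\|\leq M$, the envelope in Theorem~\ref{theo:AMS} becomes $M^{1/p}\W(\mu/M,\nu/M)$ by scaling.
By (ii) this is asymptotic to $M^{\frac1p-1}\KR{\nu-\mu}$ as $M\to\infty$.
So without a bound on the total variation, the only pseudo-distance below $\WW$ is zero.
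\end{rmk}

\subsection{Topological properties}
The next statement extends \cite[Proposition 1.15]{PS} to signed measures.
\begin{prop}
If $X$ has finite diameter $R$, then $\W^p(\mu,\nu)\leq p(2R)^{p-1}\KR{\nu-\mu}$.
If $X$ is compact, then $(\B,\W)$ is a compact geodesic space whose topology is the weak-$*$ topology of $C_0(Y)^*$.
\end{prop}
\begin{proof}
By \eqref{eq:remainder} we have $A(\pi)\leq2Rm(\pi)$, so $g_\pi\leq0$ on $[2R,\infty)$.
By \eqref{eq:G} each $G(\pi,\cdot)$ is nonincreasing there, and therefore so is $K_L-(p-1)L^p$.
We may thus restrict to $L\leq2R$ in Definition~\ref{def:W}, and \eqref{eq:Kupper} gives the inequality.
If $X$ is compact, $\B$ is weak-$*$ compact, and the Kantorovich--Rubinstein distance metrizes this topology by the Arzel\`a--Ascoli theorem.
Hence so does $\W$.
Finally, a compact length space is geodesic.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
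\section{Contraction of the Dirichlet heat flow}\label{sec:heat}
In this section $Z\neq\emptyset$.
A sub-Markov kernel $P$ on $Y$ acts on functions, with $Pf:=0$ on $Z$, and on measures by $\int f\,\rd P\mu=\int Pf\,\rd\mu$.
We call $(f,g,\omega,\Lambda)$ a \emph{test quadruple} if $\Lambda>0$, the functions $f,g$ are bounded and continuous on $X$, the function $\omega\in C^1([0,\infty))$ is nondecreasing, and
$$
|f|,|g|\leq\Lambda\rho,\qquad\omega(r)\geq\Lambda r,\qquad f(y)-g(x)\leq\omega(d(x,y))\quad\mbox{for all }x,y\in X .
$$
The dual formula reduces contraction to an estimate on two points.

\begin{lem}\label{lem:twopoint}
Let $\kappa>0$.
Suppose that $P$ maps $\B$ into itself and that every test quadruple satisfies
\begin{equation}\label{eq:twopoint}
Pf(y)-Pg(x)\leq\omega(\kappa\,d(x,y))\qquad\mbox{for all }x,y\in X .
\end{equation}
Then $\W(P\mu,P\nu)\leq\kappa\,\W(\mu,\nu)$ for all $\mu,\nu\in\B$.
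\end{lem}
\begin{proof}
For $\phi\in\F_L$ and $s,t\in\R$, the quadruple $\big(\phi(t,\cdot),\phi(s,\cdot),N_L(t-s,\cdot),pL^{p-1}\big)$ is a test quadruple by \eqref{eq:N1}.
By \eqref{eq:twopoint} and \eqref{eq:N3}, the function $\kappa^{-p}P\phi$ belongs to $\F_{L/\kappa}$.
Therefore
$$
K_L(P\mu,P\nu)-(p-1)L^p\leq\kappa^p\big[K_{L/\kappa}(\mu,\nu)-(p-1)(L/\kappa)^p\big]\leq\kappa^p\W^p(\mu,\nu).\qedhere
$$
\end{proof}

\subsection{Manifolds with boundary}
Let $X=M$ be a smooth compact connected $n$-dimensional Riemannian manifold with boundary $Z=\partial M\neq\emptyset$, with its length distance.
Let $P_t=e^{t\Delta}$ be the Dirichlet heat semigroup.
The mean curvature of the boundary is $H:=-\Delta\rho|_{\partial M}$, which is positive for Euclidean balls of dimension $n\geq2$.

\begin{theo}\label{theo:manifold}
For $K\in\R$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\Ric\geq K$ in $M$ and $H\geq0$ on $\partial M$.
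\item $\W(P_t\mu,P_t\nu)\leq e^{-Kt}\W(\mu,\nu)$ for all $t\geq0$ and all $\mu,\nu\in\B$.
\item $W_p^\sharp(P_t\mu,P_t\nu)\leq e^{-Kt}W_p^\sharp(\mu,\nu)$ for all $t\geq0$ and all subprobabilities $\mu,\nu$ on $Y$.
\end{enumerate}
\end{theo}
In particular, contraction for one $p\in(1,\infty)$ implies contraction for all of them.
The theorem applies for instance, with $K=0$, to a solid torus of revolution in $\R^3$ whose central radius is at least twice the radius of the tube.
\begin{proof}
(ii)$\Rightarrow$(iii) is Theorem~\ref{theo:envelope}.
To prove (i)$\Rightarrow$(ii) we check \eqref{eq:twopoint} with $\kappa=e^{-Kt}$.
Fix a test quadruple and $T,\eps>0$.
The functions $u:=P_tf$ and $w:=P_tg$ are continuous on $[0,T]\times M$, smooth for $t>0$, and zero on $\partial M$.

\emph{Step 1: $|u|,|w|\leq\Lambda e^{-Kt}\rho$.}
Suppose that $u-\Lambda e^{-Kt}\rho-\eps t$ has a positive maximum at $(t,x)$.
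Then $t>0$ and $x\in Y$.
Let $\gamma:[0,\ell]\to M$ be a shortest unit speed geodesic from $x$ to $\partial M$, so that $\ell=\rho(x)$ and $\gamma$ meets the boundary orthogonally.
Let $E_1,\dots,E_n$ be a parallel orthonormal frame along $\gamma$ with $E_n=\dot\gamma$.
For $i<n$, take a variation of $\gamma$ with field $E_i$, starting at $\exp_x(sE_i)$ and ending on $\partial M$, and let $\ell_i(s)$ be its length.
Put $\ell_n(s):=\ell-s$.
Then $\rho(\exp_x(sE_i))\leq\ell_i(s)$ for small $|s|$, with equality at $s=0$.
The second variation formula gives
$$
\sum_{i=1}^n\ell_i''(0)=-\int_0^\ell\Ric(\dot\gamma,\dot\gamma)-H(\gamma(\ell))\leq-K\ell .
$$
Maximality in space yields $\Delta u\leq-K\Lambda e^{-Kt}\ell$, and maximality in time yields $\partial_tu\geq\eps-K\Lambda e^{-Kt}\ell$.
This contradicts $\partial_tu=\Delta u$.
We let $\eps\to0$, and argue likewise for $-u$ and $\pm w$.

\emph{Step 2.}
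Suppose that
$$
u(t,y)-w(t,x)-\omega(e^{-Kt}d(x,y))-\eps t
$$
has a positive maximum at $(t,x,y)$.
Then $t>0$.
Write $\kappa=e^{-Kt}$ and $\ell=d(x,y)$, and let $\gamma$ be a shortest path from $x$ to $y$.
If $\gamma$ met $\partial M$ we would have $\rho(x)+\rho(y)\leq\ell$.
Step 1 would then give $u(t,y)-w(t,x)\leq\Lambda\kappa\ell\leq\omega(\kappa\ell)$, which is excluded.

So $\gamma$ is a geodesic in the interior.
Take a parallel orthonormal frame $E_i$ along it, with $E_n=\dot\gamma$ if $\ell>0$, and let $\ell_i(s)$ be the length of the curve $\exp_\gamma(sE_i)$.
Then
$$
\ell_i'(0)=0,\qquad\sum_{i=1}^n\ell_i''(0)=-\int_0^\ell\Ric(\dot\gamma,\dot\gamma)\leq-K\ell .
$$
Since $\omega$ is nondecreasing, the function
$$
s\mapsto u(t,\exp_y(sE_i))-w(t,\exp_x(sE_i))-\omega(\kappa\ell_i(s))
$$
has a local maximum at $s=0$.
Moreover $\omega(\kappa\ell_i(s))=\omega(\kappa\ell)+\frac12\kappa\,\omega'(\kappa\ell)\ell_i''(0)s^2+o(s^2)$.
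Summing over $i$, we get
$$
\Delta u(t,y)-\Delta w(t,x)\leq-K\kappa\ell\,\omega'(\kappa\ell).
$$
Maximality in time gives $\partial_tu(t,y)-\partial_tw(t,x)\geq\eps-K\kappa\ell\,\omega'(\kappa\ell)$, a contradiction.
This proves \eqref{eq:twopoint}, and (ii) follows from Lemma~\ref{lem:twopoint}.

\emph{Step 3: (iii)$\Rightarrow$(i).}
Take $\mu=0$ and $\nu=\delta_x$.
Theorem~\ref{theo:envelope} and Proposition~\ref{prop:comparison}(iii) give $P_t\rho\leq e^{-Kt}\rho$.
Near the boundary $\rho$ is smooth, so we may differentiate at $t=0$ at interior points and obtain $\Delta\rho\leq-K\rho$ there.
Letting $\rho\to0$ gives $H\geq0$.

For the Ricci bound we follow \cite{vRS}.
If $f$ is $1$-Lipschitz and vanishes on $\partial M$, then Proposition~\ref{prop:distance} gives, for $x,y\in Y$,
\begin{equation}\label{eq:lip}
|P_tf(y)-P_tf(x)|\leq\W(P_t\delta_x,P_t\delta_y)\leq e^{-Kt}\W(\delta_x,\delta_y)\leq e^{-Kt}d(x,y).
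\end{equation}
Fix $x\in Y$ and a unit vector $e\in T_xM$.
Near $x$, let $f_0$ be the signed distance to a small piece of the hypersurface $\exp_x(e^\perp)$.
It is smooth, with $|\nabla f_0|=1$, $\nabla f_0(x)=e$ and $\nabla^2f_0(x)=0$.
For small $r>0$ let $\chi:=(r-d(x,\cdot))_+$ and $f:=\max\{-\chi,\min\{f_0,\chi\}\}$, extended by zero.
Then $f$ is $1$-Lipschitz, vanishes on $\partial M$, and equals $f_0$ near $x$.
By interior regularity, $P_tf$ is smooth near $x$ up to $t=0$.
By \eqref{eq:lip} we have $|\nabla P_tf|^2(x)\leq e^{-2Kt}$, with equality at $t=0$.
Differentiating and using Bochner's formula, we find
$$
-2K\geq2\nabla f\cdot\nabla\Delta f(x)=-2\Ric(e,e).\qedhere
$$
\end{proof}

\subsection{Nonsmooth spaces}
We return to a general $X$.
Let $(B_t,\mathbb P_x)$ be a conservative time-homogeneous Markov process on $X$ with continuous paths, defined for every starting point.
We assume that its transition kernels $h_t(x,\cdot)$ have finite $p$-th moments and satisfy
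\begin{equation}\label{eq:Winfty}
W_\infty\big(h_t(x,\cdot),h_t(y,\cdot)\big)\leq e^{-Kt}d(x,y)\qquad\mbox{for all }t\geq0,\ x,y\in X .
\end{equation}
This is the case for Brownian motion on an $\mathrm{RCD}(K,\infty)$ space with full support.
See \cite{AGS14,BHS} for the process and \cite{Savare} for \eqref{eq:Winfty}.
The kernels have moments of all orders, since the $L^1$ gradient estimate of \cite{Savare} gives them a logarithmic Sobolev inequality.
With $\zeta:=\inf\{t\geq0:B_t\in Z\}$, the Dirichlet semigroup is
$$
P_tf(x):=\mathbb E_x[f(B_t);\,t<\zeta].
$$
By \eqref{eq:Winfty} and the moment assumption it maps $\B$ into itself.

\begin{theo}\label{theo:nonsmooth}
In this setting, for any nonempty open set $Y\neq X$, the following are equivalent.
\begin{enumerate}[(i)]
\item $P_t\rho\leq e^{-Kt}\rho$ in $Y$ for all $t\geq0$.
\item $\W(P_t\mu,P_t\nu)\leq e^{-Kt}\W(\mu,\nu)$ for all $t\geq0$ and all $\mu,\nu\in\B$.
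\item $W_p^\sharp(P_t\mu,P_t\nu)\leq e^{-Kt}W_p^\sharp(\mu,\nu)$ for all $t\geq0$ and all $\mu,\nu\in\B^+$.
\end{enumerate}
\end{theo}
Condition (i) is the semigroup form of $\Delta\rho\leq-K\rho$, and it plays the role of mean convexity.
Unlike in \cite{PS}, nothing is assumed about the curvature of the double, the density of $Y$, or the measure of $\partial Y$.
\begin{proof}
(ii)$\Rightarrow$(iii)$\Rightarrow$(i) follow from Theorem~\ref{theo:envelope} and Proposition~\ref{prop:comparison}(iii), as above.
Assume (i).
Fix a test quadruple, $t>0$, $x,y\in X$, $\delta>0$, and a time step $\tau=t/k$ with $k\in\mathbb N$.

We couple two copies $B,B'$ of the process, started at $x$ and $y$, one time step after the other.
Given the past up to time $j\tau$, we draw the positions at time $(j+1)\tau$ from a coupling of $h_\tau(B_{j\tau},\cdot)$ and $h_\tau(B'_{j\tau},\cdot)$ that realizes the bound \eqref{eq:Winfty}.
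Such couplings can be selected measurably, because they form a closed-graph family of nonempty compact sets.
We then fill in the two paths independently, according to their conditional laws given their endpoints.
Each copy has the correct law and is Markov at the grid times for the joint filtration.
Moreover
$$
d(B_{j\tau},B'_{j\tau})\leq e^{-Kj\tau}d(x,y)\qquad\mbox{for all }j .
$$

Let $S$ be the first grid time at which $\min\{\rho(B),\rho(B')\}\leq\delta$, or $S:=t$ if there is none before $t$.
Let $\mathcal E$ be the event that one of the two paths oscillates by at least $\delta$ on some grid interval.
If $S>0$ and $\mathcal E$ does not occur, then neither path meets $Z$ during $[0,S]$.
The Markov property at time $S$ therefore gives
$$
P_tf(y)-P_tg(x)\leq\mathbb E\big[P_{t-S}f(B'_S)-P_{t-S}g(B_S)\big]+(\|f\|_\infty+\|g\|_\infty)\,\mathbb P(\mathcal E).
$$
On $\{S=t\}$ the expression in brackets is at most $\omega(e^{-Kt}d(x,y))$.
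On $\{S<t\}$ we have $\rho(B_S)+\rho(B_S')\leq2\delta+e^{-KS}d(x,y)$.
By (i) the expression is then at most
$$
\Lambda e^{-K(t-S)}\big(2\delta+e^{-KS}d(x,y)\big)\leq\omega(e^{-Kt}d(x,y))+2\Lambda\delta e^{|K|t}.
$$
The laws of $B$ and $B'$ do not depend on $k$ and their paths are continuous, so $\mathbb P(\mathcal E)\to0$ as $k\to\infty$.
Letting next $\delta\to0$, we obtain \eqref{eq:twopoint} with $\kappa=e^{-Kt}$.
Lemma~\ref{lem:twopoint} gives (ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dynamical formulation}\label{sec:dynamic}
We finally justify \eqref{eq:formal}, for $X$ a compact convex subset of $\R^n$ and $Z\subsetneq X$ closed.
A triple $(\theta,u,v)$ is \emph{admissible} from $\mu$ to $\nu$ if $\theta$ is a probability measure on $[0,1]\times X$ with time marginal $\rd t$, $|u|\leq1$, $v\in L^p(\theta;\R^n)$, and
\begin{equation}\label{eq:CE}
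\iint(u\,\partial_t\phi+v\cdot\nabla\phi)\,\rd\theta=\int\phi(1,\cdot)\,\rd\nu-\int\phi(0,\cdot)\,\rd\mu
\end{equation}
for every $\phi\in C^1(\R\times\R^n)$ vanishing near $\R\times Z$.

\begin{theo}\label{theo:BB}
For all $\mu,\nu\in\B$ we have $\W^p(\mu,\nu)=\min\iint|v|^p\,\rd\theta$, and the minimum over admissible triples is attained.
\end{theo}
\begin{proof}
Let $\phi\in\F_L$.
Extend it to $\R\times\R^n$ by composing with the projection onto $X$, replace it by $\operatorname{sign}(\phi)(|\phi|-\delta)_+$, and mollify.
In this way $\phi$ is approximated uniformly by smooth functions that vanish near $\R\times Z$ and are $1$-Lipschitz for the norm $N_L(t,|x|)$.
By \eqref{eq:N2}, any such function satisfies
$$
u\,\partial_t\phi+v\cdot\nabla\phi\leq N_L(u,|v|)\leq N_L(1,|v|)\leq|v|^p+(p-1)L^p .
$$
Inserting this in \eqref{eq:CE} gives $\W^p\leq\iint|v|^p\,\rd\theta$ for every admissible triple.

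Conversely, for a move as in Definition~\ref{def:move}, put $\beta_i:=\max(v_i/L,1)$ and
$$
\theta_t:=\sum_ia_i\beta_i\delta_{\gamma_i(t)},\qquad u_t\theta_t:=\sum_ia_i\sigma_i\delta_{\gamma_i(t)},\qquad v_t\theta_t:=\sum_ia_i\sigma_i\dot\gamma_i(t)\delta_{\gamma_i(t)}.
$$
Then $\theta_t$ is a probability measure by \eqref{eq:budget}, $|u|\leq1$, and the continuity equation holds during the move.
Jensen's inequality gives
$$
\int|v_t|^p\,\rd\theta_t\leq\sum_ia_i\beta_i\min(v_i,L)^p=P ,
$$
where the equality uses $\sum a_i\beta_i=1$ and the fact that $\beta_i>1$ only if $v_i>L$.
The case $\mu=\nu=0$ is trivial.
Otherwise, Proposition~\ref{prop:schedule} and \eqref{eq:approx} provide admissible triples $(\theta^k,u^k,v^k)$ from $\mu_k$ to $\nu_k$ with
$$
\limsup_k\iint|v^k|^p\,\rd\theta^k\leq\W^p(\mu,\nu).
$$
Along a subsequence, $\theta^k$, $u^k\theta^k$ and $v^k\theta^k$ converge narrowly.
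By \cite[Theorem 5.4.4]{AGS} the limits have the form $\theta$, $u\theta$ and $v\theta$, with $\iint|v|^p\,\rd\theta\leq\W^p(\mu,\nu)$.
The time marginal, the bound $|u|\leq1$ and equation \eqref{eq:CE} pass to the limit, so $(\theta,u,v)$ is a minimizer.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
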